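\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoE}{\mathsf{PoE}}
\newcommand{\cvx}{\mathsf{convex}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\inst}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\title{The Price of Explainable Information Design\\ Is Logarithmic in the Density Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear information design with an $m$-dimensional state, Chen, Lin, Tang and Tucker-Foltz showed that a convex partition of the state space secures a $1/(m+1)$ fraction of the optimal payoff, and that this is tight. We show that so large a loss requires a prior whose density varies almost exponentially in $m$. If the density is within a factor $\Lambda$ of a constant, or of any log-concave function, then a convex partition with the same number of signals secures a fraction
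\[
\Omega\Big(\frac{1}{\log\Lambda\,(\log\log\Lambda)^{6}}\Big),
\]
whatever the dimension, the number of signals $K$, and the utility function. An almost matching construction shows that the worst-case price of explainability is $1/\min\{m,K,\log\Lambda\}$, up to a power of $\log\log\Lambda$, over the whole range of the three parameters. For axis-aligned rectangular policies under the uniform prior, we also improve the known guarantee from $m^{-\Theta(m)}$ to the optimal order $2^{-\Theta(m)}$.
\end{abstract}

\section{Introduction}

In information design \citep{KG11}, a designer commits to a rule for sending signals about an unknown state, in order to steer the action of a receiver. The best rule may randomize, or attach one signal to scattered parts of the state space, and such a rule is hard to announce or audit. \citet{CLTT25} therefore asked how much is lost by using an \emph{explainable} rule, one that cuts the state space $[0,1]^m$ into convex cells and reports the cell containing the state. When payoffs depend only on the posterior mean, they proved that the worst-case ratio between the best explainable and the best unrestricted payoff, the \emph{price of explainability} (PoE), is $1/(m+1)$.

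This guarantee vanishes as the dimension grows. The instance that makes it tight, however, has a prior consisting of $m+2$ point masses, so it says little about priors like the following one.

\begin{example}\label{ex:intro}
A platform rates products that have $m$ attributes. Half of the products are spread uniformly over $[0,1]^m$. The other half follow an arbitrary density bounded by $m^{10}$, which may have many modes, jumps and correlations. The bound above promises the platform a $1/(m+1)$ share of its optimal payoff from convex rating classes. Theorem~\ref{thm:main} promises a share of $1/(\log m)^{1+o(1)}$.
\end{example}

\citet{CLTT25} left open the problem of finding broad conditions under which the PoE is bounded independently of both the dimension and the number of signals. We show that a bounded density ratio is such a condition, and we determine the dependence on that ratio almost exactly.

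\subsection{Our Contributions}

\textbf{Overview of Results.}
Call a prior \emph{$\Lambda$-regular} if its density is within a factor $\Lambda$ of a log-concave function. Every density $f$ with $\sup f/\inf f\le\Lambda$ qualifies, whatever its shape. Put $L=e+\log\Lambda$.
\begin{itemize}
\item[(1)] For every $\Lambda$-regular prior, the PoE of convex partitions is $\Omega(1/(L\log^6L))$. Conversely, for every dimension $m$ and number of signals $K$, some prior with density ratio at most $\Lambda$ has PoE $O(1/\min\{m,K,L/\log L\})$ (Theorem~\ref{thm:main}). Thus $\log\Lambda$ can replace the dimension in the theorem of \citet{CLTT25}, up to lower-order factors. A PoE of order $1/m$ requires $\log\Lambda=\Omega(m/\log^6m)$, and it occurs with $\log\Lambda=O(m\log m)$.
\item[(2)] For partitions into axis-aligned rectangles under the uniform prior, \citet{CLTT25} placed the PoE between $m^{-(1+o(1))m}$ (when $K>4^m$) and $O(\sqrt m\,(2/e)^m)$. We prove that it is $2^{-\Theta(m)}$ for every $K\ge m+1$ (Theorem~\ref{thm:rect}).
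\end{itemize}

\textbf{Overview of Techniques.}
By duality, an optimal policy divides the state space into convex \emph{pools}, each shared by several signals. The $1/(m+1)$ bound keeps one signal from each pool. We first break the pools up, at a small cost in payoff.

We begin by perturbing the utilities of the signals in a pool slightly, up or down. If some perturbation splits the pool into substantially smaller ones, we recurse. If none does, the dual solutions provide, for many of the signals, an affine function that detects that signal. These functions let us limit the amount by which the probability of any one signal can grow.

We then shrink all the other signals a little and grow one signal as far as possible. If the pool survived this for every choice of signal, the prior would be concentrated near many hyperplanes at once. An entropy argument shows that a $\Lambda$-regular prior allows this only when the pool has $O(L)$ signals. Larger pools therefore split, and the extra cell pays for the shrinking.

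\subsection{Additional Related Work}

\paragraph{Explainable information design.}
In one dimension, \citet{CLTT25} improved their bound from $1/2$ to $2/3$ for the uniform prior by using extra signals. \citet{BCC26} removed the need for extra signals when $K\ge3$. Both improvements are confined to $m=1$.

\paragraph{Structure of optimal policies.}
Convex price functions for persuasion are due to \citet{DM19} and \citet{DK24}. The decomposition into pools appears in \citet{ABSY23} for $m=1$ and in \citet{KMSW24} for general $m$. See \citet{BGMN26} and \citet{Whi26} for related results on power diagrams. Our Lemma~\ref{lem:pool} is a version of this known duality. The final step that cuts a cell by a halfspace is from \citet{CLTT25}, and our upper bound adapts their simplex example.

\paragraph{Tools from convex geometry.}
Our use of the Sauer--Shelah lemma to extract all sign patterns follows \citet{Elt83}. Lemma~\ref{lem:linear} is in the spirit of the bounds on the Rademacher projection of \citet{Pis80}. We prove the form we need directly.

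\section{Preliminaries}

\paragraph{The information design environment.}
An instance $\inst=(F,u)$ consists of a prior $F$ on $[0,1]^m$ with density $f$ and an interim utility $u:[0,1]^m\to[0,1]$. As in \citet{CLTT25}, $F$ has full support and $u$ is upper semi-continuous, although our lower-bound proofs use neither assumption.

Write $|\rho|$ for the total mass of a measure $\rho$. A \emph{$K$-signaling scheme} is a decomposition $F=\rho_1+\dots+\rho_K$ into nonnegative measures. Signal $j$ has probability $|\rho_j|$, and its posterior mean $\mu_j$ is the barycenter of $\rho_j$. The designer's payoff is $\sum_j|\rho_j|u(\mu_j)$, and $\OPT_\inst(K)$ is the best such payoff.

\paragraph{Price of explainability.}
A \emph{convex partition} covers the cube by finitely many convex cells with disjoint interiors. It defines the scheme whose measures are the restrictions of $F$ to the cells. Let $\OPT^{\cvx}_\inst(K)$ be the supremum of the payoff over convex partitions with at most $K$ cells. When $\OPT_\inst(K)>0$, set
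\[
\PoE^{\cvx}(\inst,K)=\OPT^{\cvx}_\inst(K)/\OPT_\inst(K).
\]
The ratio $\PoE^{\rect}(\inst,K)$ is defined in the same way, with axis-aligned boxes as cells.

\begin{definition}[Regular prior]
For $\Lambda\ge1$, the prior $F$ is \emph{$\Lambda$-regular} if $G\le F\le\Lambda G$ for some measure $G$ with a log-concave density.
\end{definition}

Logarithms are natural, $L=e+\log\Lambda$, and $c,C$ denote positive universal constants that may change from line to line.

\paragraph{Standard facts.}
Log-concavity of a density is preserved by restriction to a convex set and by multiplication by $e^{-N}$ with $N$ convex. For a probability measure $\lambda$ with log-concave density and an affine function $a$, we use two estimates \citep[Theorem 5.22 and Lemma 5.5]{LV07}:
\begin{itemize}
\item[(F1)] $\|a\|_{L^q(\lambda)}\le2q\,\|a\|_{L^1(\lambda)}$ for every integer $q\ge1$.
\item[(F2)] If $a$ has standard deviation $\sigma>0$ under $\lambda$, then its density is at most $1/\sigma$.
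\end{itemize}
We also use the lemma of \citet{Sau72} and \citet{She72}:
\begin{itemize}
\item[(F3)] If $\Xi\subseteq\{\pm1\}^J$ has more than $\sum_{i\le d}\binom{|J|}{i}$ elements, then there is $T\subseteq J$ with $|T|>d$ such that every element of $\{\pm1\}^T$ is a restriction of an element of $\Xi$.
\end{itemize}

\section{Price of Explainability of Convex Partitional Policies}\label{sec:main}

\begin{theorem}[PoE for regular priors]\label{thm:main}
Let $m\ge1$, $K\ge2$ and $\Lambda\ge1$.
\begin{itemize}
\item \textbf{Lower bound:} Every instance with a $\Lambda$-regular prior satisfies
\[
\PoE^{\cvx}(\inst,K)\ \ge\ \frac{c}{L\log^6L}.
\]
\item \textbf{Upper bound:} Some instance on $[0,1]^m$ with $\sup f/\inf f\le\Lambda$ and binary-valued $u$ satisfies
\[
\PoE^{\cvx}(\inst,K)\ \le\ \frac{C}{\min\{m,\,K,\,L/\log L\}}.
\]
\end{itemize}
\end{theorem}

Keeping only the most valuable signal gives a ratio of at least $1/K$ (Lemma~\ref{lem:convert} with one target), and \citet[Theorem 4.1]{CLTT25} give $1/(m+1)$ when $K\ge m+1$. Hence the worst case over $\Lambda$-regular instances in dimension $m$ satisfies
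\[
\frac{1}{\min\{m+1,\,K,\,CL\log^6L\}}\ \le\ \inf_\inst\PoE^{\cvx}(\inst,K)\ \le\ \frac{C}{\min\{m,\,K,\,L/\log L\}}.
\]

\subsection{Proof of Theorem~\ref{thm:main}: Lower Bound Part}

The proof has four steps.
\begin{itemize}
\item We restate the problem in terms of allocations of prior mass to prescribed posterior means.
\item We show how to separate signals of equal value when none of them can grow much.
\item We derive the limit on growth from the existence of small affine test functions.
\item We show that every pool either splits cheaply or has such test functions.
\end{itemize}

\paragraph{Allocations and pools.}
Fix finitely many \emph{targets} $\mu_j\in[0,1]^m$ with utilities $u_j>0$. For a measure $H\le F$ and a nonempty set $I$ of targets, an \emph{allocation from $H$ to $I$} is a family of nonnegative measures $(\rho_j)_{j\in I}$ with
\[
\sum_{j}\rho_j\le H,\qquad \int(x-\mu_j)\dd\rho_j(x)=0\quad(j\in I).
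\]
Target $j$ has \emph{value} $u_j|\rho_j|$. Let $\mathcal Q(H,I)\subseteq\R^I_{\ge0}$ be the set of value vectors of allocations. It is convex, and it is closed under decreasing coordinates. It is also compact, by weak-$*$ compactness of the set of densities $\mathrm d\rho_j/\mathrm dH$. Let $V(H,I)$ be the largest total value of an allocation.

An allocation is \emph{separated} if there is a convex partition with at most $|I|$ cells in which every nonzero $\rho_j$ is concentrated on a cell of its own. Let $S(H,I)$ be the supremum of the total value over separated allocations.

Suppose that $P_1,\dots,P_r$ form a convex partition, that $H_i$ is concentrated on $P_i$ with $\sum_iH_i\le H$, and that $I_1,\dots,I_r$ are disjoint nonempty subsets of $I$. Subdividing each $P_i$ shows that
\begin{equation}\label{eq:super}
S(H,I)\ \ge\ \sum_{i=1}^rS(H_i,I_i).
\end{equation}
In particular, $S$ is monotone in both arguments.

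\begin{lemma}[Pooling]\label{lem:pool}
Suppose every target in $I$ is the barycenter of a nonzero measure dominated by $H$. Let $w\in\R^I$, let $N\ge0$ be continuous, and let $(\rho_j)$ maximize
\[
\sum_j\Big(w_j|\rho_j|-\int N\dd\rho_j\Big)
\]
over allocations from $H$ to $I$. Then there are affine functions $\ell_j$ with $\ell_j(\mu_j)=w_j$ such that, with $\psi=\max_j\ell_j$, the maximum equals $\int(\psi-N)_+\dd H$ and each $\rho_j$ is concentrated on $\{\ell_j=\psi\ge N\}$. Moreover, $\sum_j\rho_j=H$ on $\{\psi>N\}$.
\end{lemma}

The proof is in Appendix~\ref{app:pool}. A \emph{pool} is a class of targets having the same function $\ell_j$. The sets $\{\ell_j=\psi\}$, one for each pool, form a convex partition, so \eqref{eq:super} applies to pools.

\begin{lemma}\label{lem:convert}
If $u_j=u(\mu_j)$ for all $j\in I$, then $\OPT^{\cvx}_\inst(2|I|)\ge S(F,I)$.
\end{lemma}

\begin{proof}
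Consider a separated allocation and a cell $P$ carrying $\rho_j\ne0$. Apply Lemma~\ref{lem:pool} to $F|_P$ and the single target $j$, with $w_j=1$ and $N=0$. The set $\{\ell_j=0\}$ is null, so the optimal measure is the restriction of $F$ to $P\cap\{\ell_j>0\}$. This convex set therefore has barycenter $\mu_j$ and mass at least $|\rho_j|$. Its complement in $P$ is convex too. Cut every such cell in this way.
\end{proof}

\paragraph{Splitting pools of equal-value signals.}
The regularity of the prior enters through the following notion.

\begin{definition}[Balanced allocation]
Let $v>0$ and $D\ge1$. An allocation $(\rho_j)_{j\in T}$ with \emph{total measure} $H=\sum_j\rho_j$ is \emph{$(v,D)$-balanced} if every target has value $v$ and some probability measure $\lambda$ with log-concave density satisfies $H\le e^D|\rho_j|\,\lambda$ for all $j\in T$.
\end{definition}

Note that any allocation from this $H$ to a subset of $T$ in which all values equal $\theta v$, with $0<\theta\le1$, is $(\theta v,D+\log(1/\theta))$-balanced. The next lemma, proved in Appendix~\ref{app:spread}, says that $H$ cannot be concentrated near too many hyperplanes.

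\begin{lemma}[Spread]\label{lem:spread}
There is a universal constant $C_1\ge8$ with the following property. Consider a $(v,D)$-balanced allocation to a set $T$ of $k\ge C_1D$ targets, with total measure $H$. If $z_j$, $j\in T$, are affine functions with $z_j(\mu_j)=u_j$, then
\[
\int|z_j|\dd H>\frac{kv}{C_1D}\qquad\text{for some }j\in T.
\]
\end{lemma}

\begin{lemma}[Splitting]\label{lem:split}
Consider a $(v,D)$-balanced allocation to a set $T$ of $k$ targets, with total measure $H$. Suppose that no allocation from $H$ gives a target in $T$ a value above $Xv$, where $X\ge1$. Then
\[
S(H,T)\ \ge\ \frac{kv}{32\,C_1X(D+\log k)}.
\]
\end{lemma}

\begin{proof}
Put $t=C_1(D+\log k)$ and $B=16tX$. Consider any allocation from $H$ to a set $T'\subseteq T$ of $k'\ge1$ targets in which all values equal $\theta v$, with $0<\theta\le1$. Let $H'$ be its total measure. We prove by induction on $k'$ that
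\begin{equation}\label{eq:claim}
S(H',T')\ \ge\ \frac{\theta v}{2}\Big(\frac{\theta k'}{B}+1\Big).
\end{equation}
The case $T'=T$, $\theta=1$ gives the lemma.

Let $x=\theta k'/B$. If $x\le1$, then keeping one target proves \eqref{eq:claim}. Assume $x>1$. Then $k'\ge t$ and $\theta\ge1/k$, so the allocation is $(\theta v,D+\log k)$-balanced. Set
\[
\varepsilon=\frac1{8x}=\frac{2tX}{\theta k'}.
\]

Fix $j\in T'$. Let $q\in\mathcal Q(H',T')$ have $q_l=(1-\varepsilon)\theta v$ for $l\ne j$, with $q_j$ as large as possible. Then $\theta v\le q_j\le Xv$. The set $\mathcal Q(H',T')$ is disjoint from $q+\R^{T'}_{>0}$, so $q$ maximizes $w\cdot q$ over it for some nonzero $w\ge0$. Comparing $q$ with the constant vector $\theta v$ gives
\[
\varepsilon\theta v\sum_{l\ne j}w_l\ \le\ w_jq_j.
\]
Hence $w_j>0$. Normalize $w_j=1$. It follows that $w\cdot q\le q_j/\varepsilon\le Xv/\varepsilon$.

Apply Lemma~\ref{lem:pool}, with weights $w_lu_l$ and $N=0$, to an allocation realizing $q$. Suppose there is only one pool, with affine function $z_j$. Then $z_j(\mu_j)=u_j$ and $z_j(\mu_l)\ge0$ for all $l\in T'$. Thus $\int z_j\dd H'\ge0$, and
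\[
\int|z_j|\dd H'\ \le\ 2\int(z_j)_+\dd H'\ =\ 2\,w\cdot q\ \le\ \frac{2Xv}{\varepsilon}\ =\ \frac{k'\theta v}{t}.
\]
By Lemma~\ref{lem:spread}, this cannot happen for every $j\in T'$.

Choose $j$ for which there are at least two pools, and scale its measure down so that all values equal $(1-\varepsilon)\theta v$. Each pool has fewer than $k'$ targets. By \eqref{eq:super} and the induction hypothesis,
\[
S(H',T')\ \ge\ \frac{\theta v}{2}\big((1-\varepsilon)^2x+2(1-\varepsilon)\big)\ \ge\ \frac{\theta v}{2}\big(x+2-2\varepsilon x-2\varepsilon\big)\ \ge\ \frac{\theta v}{2}(x+1).\qedhere
\]
\end{proof}

\paragraph{From test functions to limited growth.}
We next replace the growth hypothesis of Lemma~\ref{lem:split} by one that duality can supply.

\begin{lemma}[Trimming]\label{lem:trim}
Consider a $(v,D)$-balanced allocation to a set $T$ of $k$ targets, with total measure $H$. Let $y=(y_j)_{j\in T}$ be affine functions with $y_j(\mu_j)=u_j$ and $\int\|y\|_2\dd H\le Ykv$, where $Y\ge1$. Then
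\[
k\le CD^2Y^2\qquad\text{and}\qquad S(H,T)\ \ge\ \frac{c\,kv}{Y^2(D+\log k)}.
\]
\end{lemma}

\begin{proof}
For the first bound we may assume $k\ge2C_1D$. Apply Lemma~\ref{lem:spread} to the $\lceil k/2\rceil$ targets with the smallest $\int|y_j|\dd H$. One of them has $\int|y_j|\dd H>kv/(2C_1D)$, so at least $k/2$ targets in $T$ do. By Minkowski's inequality,
\[
Ykv\ \ge\ \Big(\sum_j\Big(\int|y_j|\dd H\Big)^2\Big)^{1/2}\ \ge\ \sqrt{k/2}\;\frac{kv}{2C_1D},
\]
which gives the first bound.

For $q\in\mathcal Q(H,T)$, let $\Gamma(q)$ be the minimum of $\sum_j\int\|y\|_2\dd\sigma_j$ over allocations $(\sigma_j)$ from $H$ with value vector $q$. The function $\Gamma$ is convex and nonnegative, with $\Gamma(0)=0$ and $\Gamma(v\one)\le Ykv$. The point $q^0=(v/2)\one$ is interior to $\mathcal Q(H,T)$, so $\Gamma$ has a subgradient $w$ there. Convexity gives
\[
\Gamma(q^0)\le Ykv/2,\qquad \sum_jw_j\le2Yk.
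\]
Let $(\sigma_j)$ attain $\Gamma(q^0)$. It solves the problem in Lemma~\ref{lem:pool} with weights $w_ju_j$ and $N=\|y\|_2$. Let $H_j$ be the sum of the measures $\sigma_l$ over the pool of $j$. Then $\ell_j\ge\|y\|_2$ holds $H_j$-almost everywhere. In particular, $w_ju_j=\ell_j(\mu_j)\ge0$.

Put $b_j=\int y_j^2/\ell_j\dd H_j$, with $0/0=0$. Summing within each pool gives $\sum_jb_j\le\Gamma(q^0)$. If $\tau\le H_j$ has barycenter $\mu_j$, then by Cauchy--Schwarz
\[
(u_j|\tau|)^2=\Big(\int y_j\dd\tau\Big)^2\le b_j\int\ell_j\dd\tau=b_jw_ju_j|\tau|,
\]
so $u_j|\tau|\le b_jw_j$.

Call $j$ \emph{good} if $w_j\le8Y$ and $b_j\le2Yv$. By Markov's inequality, at least $k/2$ targets are good. The good targets of any one pool carry a $(v/2,D+1)$-balanced allocation that satisfies the hypothesis of Lemma~\ref{lem:split} with $X=32Y^2$. Apply that lemma in each pool and sum using \eqref{eq:super}.
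\end{proof}

The test functions will be obtained by averaging dual solutions over sign patterns. The next lemma controls this average. Its proof is in Appendix~\ref{app:linear}.

\begin{lemma}[Linearization]\label{lem:linear}
Let $\nu\le e^D\lambda$ be probability measures, where $\lambda$ has a log-concave density and $D\ge1$. Let $a_\xi$, $\xi\in\{\pm1\}^k$, be affine functions with $\E_\nu|a_\xi|\le1$ for every $\xi$. Then, for uniformly random $\xi$,
\[
\E_\nu\big\|\E_\xi[\xi\,a_\xi]\big\|_2\ \le\ C\sqrt{\log(2kD)}.
\]
\end{lemma}

\paragraph{Perturbing the utilities.}
We can now separate an arbitrary allocation.

\begin{proposition}\label{prop:sep}
If $F$ is $\Lambda$-regular, then $S(F,I)\ge c\,V(F,I)/(L\log^6L)$ for every finite set $I$ of targets.
\end{proposition}

\begin{proof}
Let $\kappa=200/199$ and $s(n)=\lceil\log_\kappa n\rceil$. Let $C_0\ge1$ be a large universal constant, and then let $c_0\le1$ be a small one. Both are fixed at the end of the proof. Put $s_0=s(C_0L^3)$ and
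\[
\eta_s=\begin{cases}1/(4\log L),&1\le s\le s_0,\\ 1/s^2,&s>s_0,\end{cases}
\qquad h_0=\frac{c_0}{L\log^6L},\qquad h_s=(1-2\eta_s)h_{s-1}.
\]
Every $\eta_s$ is at most $1/4$, and $\sum_s\eta_s\le C$ because $s_0\le C\log L$. Hence $h_s\ge c\,h_0$ for all $s$. It therefore suffices to prove, by induction on $n=|I|$, that
\begin{equation}\label{eq:induct}
S(F|_P,I)\ \ge\ h_{s(n)}V(F|_P,I)\qquad\text{for every convex }P\subseteq[0,1]^m.
\end{equation}
For $n=1$ we have $S=V$. Let $n\ge2$, and write $V=V(F|_P,I)$, $s=s(n)$ and $\eta=\eta_s$. Note that $n'\le0.995n$ implies $s(n')\le s-1$.

If some target is not the barycenter of a nonzero measure dominated by $F|_P$, delete it and use induction. Otherwise, take an optimal allocation $(\rho_j)$ and apply Lemma~\ref{lem:pool} with weights $u_j$ and $N=0$. If there are several pools, \eqref{eq:induct} follows from \eqref{eq:super} and induction. So assume that there is one pool, with affine function $\ell$. Then $\ell(\mu_j)=u_j$ for all $j$, every $\rho_j$ is concentrated on $P_0=P\cap\{\ell\ge0\}$, and $V=\int_{P_0}\ell\dd F$.

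Let $J$ consist of the $\lceil n/2\rceil$ targets of largest value. For each $\xi\in\{\pm1\}^J$, take an optimal allocation from $F|_P$ for the weights $(1+\eta\xi_j)u_j$ on $J$ and $u_j$ elsewhere. Apply Lemma~\ref{lem:pool} to it with $N=0$, and call the resulting pools the \emph{$\xi$-pools}. There are three cases.

\smallskip
\textbf{Case 1: the targets outside $J$ have total value at most $\eta V$ under $(\rho_j)$.}
Delete them. Since $|J|\le2n/3$, induction gives $S(F|_P,I)\ge h_{s-1}(1-\eta)V\ge h_sV$.

\smallskip
\textbf{Case 2: for some $\xi$, every $\xi$-pool contains at most $0.99|J|$ members of $J$.}
Then every $\xi$-pool has at most $0.995n$ targets. Measured by the true utilities, the allocation for $\xi$ has total value at least $\frac{1-\eta}{1+\eta}V\ge(1-2\eta)V$. By \eqref{eq:super} and induction, $S(F|_P,I)\ge h_{s-1}(1-2\eta)V=h_sV$.

\smallskip
\textbf{Case 3: neither of the above holds.}
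We verify the hypotheses of Lemma~\ref{lem:trim}.

\emph{Choosing the targets.}
For each $\xi$, some $\xi$-pool meets $J$ in a set $J_\xi$ with $|J_\xi|>0.99|J|$. The affine function $\ell_\xi$ of this pool satisfies
\begin{equation}\label{eq:pattern}
\ell_\xi(\mu_j)=(1+\eta\xi_j)u_j\quad(j\in J_\xi),\qquad\int_P(\ell_\xi)_+\dd F\le2V.
\end{equation}
By the entropy bound for binomial sums, there are at most $2^{0.081|J|}$ possible sets $J_\xi$. So one set $J^*$ equals $J_\xi$ for all $\xi$ in a family $\Xi$ of size at least $2^{0.919|J|}$. Since $\sum_{i\le0.3|J|}\binom{|J|}i\le2^{0.882|J|}$, fact (F3) gives a set of more than $0.3|J|$ coordinates on which $\Xi$ takes all sign patterns. Let $T$ be its intersection with $J^*$. Then $k:=|T|\ge0.29|J|\ge n/7$.

\emph{Balance.}
Because Case 1 fails, every target in $J$ has value at least $v:=\eta V/n$ under $(\rho_j)$. For $j\in T$, scale $\rho_j$ down to a measure $\rho_j'$ of value exactly $v$, and put $H=\sum_{j\in T}\rho_j'$. Note that $kv\ge\eta V/7$.

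Let $G$ be log-concave with $G\le F\le\Lambda G$, and let $\lambda=G|_{P_0}/G(P_0)$. By Cauchy--Schwarz and (F1),
\[
v^2=\Big(\int\ell\dd\rho'_j\Big)^2\le|\rho_j'|\,\Lambda\,G(P_0)\,\E_\lambda\ell^2\le16\,|\rho_j'|\,\Lambda\,G(P_0)\,(\E_\lambda\ell)^2\le\frac{16\,|\rho_j'|\,\Lambda V^2}{G(P_0)}.
\]
Therefore $H\le\Lambda G(P_0)\lambda\le(4\Lambda n/\eta)^2|\rho_j'|\,\lambda$. So $(\rho_j')_{j\in T}$ is $(v,D)$-balanced with
\[
D=2\log(4\Lambda n/\eta).
\]

\emph{Test functions.}
For $\zeta\in\{\pm1\}^T$, choose $\xi\in\Xi$ extending $\zeta$ and put $a_\zeta=\ell_\xi$. By \eqref{eq:pattern}, $\int a_\zeta\dd H\ge0$, and hence $\int|a_\zeta|\dd H\le4V$. Define $y_j=\E_\zeta[\zeta_ja_\zeta]/\eta$. Then $y_j(\mu_j)=u_j$. Lemma~\ref{lem:linear}, applied to $\nu=H/|H|\le e^D\lambda$, gives
\[
\int\|y\|_2\dd H\ \le\ \frac{CV\sqrt{\log(2kD)}}{\eta}\ \le\ Ykv,\qquad\text{where } Y=\frac{C\sqrt{\log(2kD)}}{\eta^2}.
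\]

\emph{Conclusion.}
Suppose that $s>s_0$. Then $n>C_0L^3$ and $1/\eta\le C\log^2n$, so $D\le Cn^{1/3}$. The first bound of Lemma~\ref{lem:trim} gives $n\le Cn^{2/3}\log^9n$, with $C$ independent of $C_0$. We fix $C_0$ so large that this is false for all $n>C_0$. Thus Case 3 occurs only when $s\le s_0$.

For such $s$ we have $n\le CL^3$ and $\eta=1/(4\log L)$. Consequently $D+\log k\le CL$ and $Y^2\le C\log^5L$. The second bound of Lemma~\ref{lem:trim} gives
\[
S(F|_P,I)\ \ge\ S(H,T)\ \ge\ \frac{c\,\eta V}{L\log^5L}\ \ge\ h_0V\ \ge\ h_sV,
\]
provided $c_0$ is small enough. This completes the induction.
\end{proof}

To finish the lower bound, take any $K$-signaling scheme with payoff $U>0$. Keep its $\lfloor K/2\rfloor\ge K/3$ most valuable signals, omitting any of value zero, and let $I$ be their posterior means. Then $V(F,I)\ge U/3$. Proposition~\ref{prop:sep} and Lemma~\ref{lem:convert} give $\OPT^{\cvx}_\inst(K)\ge cU/(L\log^6L)$. \qed

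\subsection{Proof of Theorem~\ref{thm:main}: Upper Bound Part}

\begin{proposition}\label{prop:upper}
For $2\le n\le m$, there is an instance on $[0,1]^m$ with binary-valued $u$ and $\sup f/\inf f\le n^{37n}$ in which $\OPT_\inst(n)=1$, while every convex partition has payoff at most $3/n$.
\end{proposition}

The upper bound follows by taking the largest integer $n\le\min\{m,K\}$ with $n^{37n}\le\Lambda$. This $n$ is at least $c\min\{m,K,L/\log L\}$, and if $n=1$ the bound is trivial.

As in the example of \citet{CLTT25}, valuable cells will compete for one central point. The new difficulty is that a partition might use the $m-n$ unused coordinates to keep its cells apart. We prevent this by placing almost all the prior mass in a single core.

\paragraph{The instance.}
Rescale the cube to $[-2,2]^m$ and write a state as $(y,w)\in\R^n\times\R^{m-n}$. Put $\delta=n^{-12}$ and $\bar e=\frac1n\sum_{l=1}^ne_l$. The prior is a mixture of uniform distributions on the following sets:
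\begin{itemize}
\item the \emph{core} $B_0=[-\delta^2,\delta^2]^n\times[-2,2]^{m-n}$, with weight $1-\delta-\delta^2$;
\item the \emph{satellites} $B_l=B_0+(e_l,0)$ for $l=1,\dots,n$, each with weight $\delta/n$;
\item the \emph{background} $[-2,2]^m$, with weight $\delta^2$.
\end{itemize}
The density ratio is at most $2^n\delta^{-2n-2}\le n^{37n}$. The coordinate $w$ is uniform and independent of $y$ and of the mixture component. The utility is $1$ at the $n$ points $\mu_j=\big(\tfrac\delta2(e_j+\bar e),0\big)$ and $0$ elsewhere.

Let signal $j$ take a $1/n$ share of the core and of the background, a $1/(2n)$ share of every satellite, and a further half of satellite $j$. It has probability $1/n$ and posterior mean $\mu_j$. Hence $\OPT_\inst(n)=1$.

\begin{lemma}\label{lem:center}
Let $P$ be a convex set with barycenter $\mu_j$ and mass $p=F(P)\ge n^{-2}$. Then $p\le2/n$, and the point $o=(\delta\bar e,0)$ lies in the interior of $P$.
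\end{lemma}

\begin{proof}
Let $\alpha_l$ be the conditional probability of satellite $l$ given $P$. The conditional mean of $y_l$ differs from $\alpha_l$ by at most $\delta^2+2\delta^2/p\le\delta/(4n)$. Hence $\alpha_l\ge\delta/(4n)$ for all $l$, and $\alpha_j\ge\delta/2$. The fraction of satellite $l$ that lies in $P$ is $\alpha_lpn/\delta$. It is therefore at least $1/(4n^2)$ for every $l$, and at least $pn/2$ for $l=j$. The latter gives $p\le2/n$.

Suppose that $o$ is not interior to $P$. Then there is $(a,b)\ne0$ such that
\[
g(y,w)=a\cdot(y-\delta\bar e)+b\cdot w\ \ge\ 0\quad\text{on }P.
\]
Let $A=\|a\|_1$ and $\bar a=a\cdot\bar e$, and let $\sigma$ be the standard deviation of $b\cdot w$.

On $B_l$ we have $g\le a_l+\delta A+b\cdot w$. Since $g\ge0$ on at least a $1/(4n^2)$ fraction of $B_l$, Chebyshev's inequality gives
\[
a_l\ge-\delta A-2n\sigma.
\]

On $B_0$ we have $g\le-\delta\bar a+\delta^2A+b\cdot w$. The core contributes mass $p_0\ge p-2\delta\ge1/(2n^2)$ to $P$. The integral of $b\cdot w$ over $P$ is zero, and the other components contribute at most $2\delta\sigma$ to it in absolute value. Integrating $g$ over the core's part of $P$ thus gives $0\le p_0(-\delta\bar a+\delta^2A)+2\delta\sigma$, so
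\[
\bar a\le\delta A+4n^2\sigma.
\]

The two estimates yield $A=n\bar a+2\sum_l(-a_l)_+\le3n\delta A+6n^3\sigma$, and so $A\le12n^3\sigma$. In particular $\sigma>0$, since otherwise $(a,b)=0$. The conditional mean of $g$ on $P$ is
\[
g(\mu_j)=\tfrac\delta2(a_j-\bar a)\le12n^3\delta\sigma.
\]
By Markov's inequality, the event $0\le g\le24n^3\delta\sigma$ has probability at least $p/2$. By (F2), applied conditionally on $y$, it has probability at most $24n^3\delta$. Hence $p\le48n^{-9}<n^{-2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The barycenter of a convex cell of positive mass is interior to the cell. So each $\mu_j$ is the barycenter of at most one cell of a convex partition. By Lemma~\ref{lem:center}, at most one of these cells has mass $n^{-2}$ or more, and that cell has mass at most $2/n$. The payoff is at most $2/n+n\cdot n^{-2}=3/n$.
\end{proof}

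\section{Price of Explainability of Rectangular Policies}

\begin{theorem}\label{thm:rect}
For the uniform prior on $[0,1]^m$, every utility function and every $K\ge m+1$,
\[
\PoE^{\rect}(\inst,K)\ \ge\ \frac{(4e)^{-m}}{4m+2}.
\]
The guarantee is achieved by a decision tree with axis-aligned cuts and at most $K$ leaves.
\end{theorem}

Together with the upper bound $O(\sqrt m\,(2/e)^m)$ of \citet[Theorem 4.3]{CLTT25}, this shows that the worst-case ratio is $2^{-\Theta(m)}$.

\begin{proof}
Let $d(x)=\min\{x,1-x\}$. A measure $\rho\le F$ with barycenter $\mu$ satisfies
\begin{equation}\label{eq:capacity}
|\rho|\le\prod_{i=1}^m e\,d(\mu_i).
\end{equation}
Indeed, after reflections we may assume $\mu_i\le1/2$ for all $i$. Jensen's inequality then gives $e^{-m}|\rho|\le\int\exp(-\sum_ix_i/\mu_i)\dd\rho\le\prod_i\mu_i$.

Fix a $K$-signaling scheme. If $K\le2m$, take its most valuable signal, with mean $\mu$. The box centered at $\mu$ with half-widths $d(\mu_i)$ can be cut out with $m$ cuts. By \eqref{eq:capacity}, it secures a fraction $(2/e)^m/(2m)$ of the payoff, which suffices. If $K\ge2m+1$, keep the $n=\lfloor K/(2m+1)\rfloor\ge K/(4m+2)$ most valuable signals. Denote their probabilities by $p_j$ and their utilities by $u_j$.

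Define breakpoints $t_l=2^{l-1}$ for integers $l\le0$ and $t_l=1-2^{-l-1}$ for $l\ge0$. Independently in each coordinate, use either the even-indexed or the odd-indexed breakpoints, with equal probability. This gives a random grid. For $x\in(0,1)$ lying in the half-open grid interval $Z$, let $r(x)$ be the distance from $x$ to the endpoints of $Z$, and let $\omega(x)=e\sup_Zd$.

If $x\in[b,2b]$ with $b=t_l\le1/4$, the two relevant intervals are $[b/2,2b]$ and $[b,t_{l+2}]$, where $3b\le t_{l+2}\le4b$. Therefore
\[
\E\Big[\frac{2r(x)}{\omega(x)}\Big]\ \ge\ \frac{\min\{x-b/2,\,2b-x\}}{2eb}+\frac{x-b}{4eb}\ \ge\ \frac1{4e}.
\]
The last step holds because the middle expression is concave in $x$ and equals $1/(4e)$ at both endpoints. By symmetry, the bound holds for all $x\in(0,1)$.

For signal $j$ with mean $\mu$, let $R_j$ be the box centered at $\mu$ with half-widths $r(\mu_i)$, and put $\omega_j=\prod_i\omega(\mu_i)$. The box lies in the closed grid cell of $\mu$, and $\omega_j$ depends only on that cell. Merging the signals whose means lie in the cell and applying \eqref{eq:capacity} shows that their total probability is at most $\omega_j$. In each occupied cell, select the box maximizing $u_jF(R_j)$. The selected boxes have total value at least $\sum_jp_ju_jF(R_j)/\omega_j$. The expectation of this sum is at least $(4e)^{-m}\sum_jp_ju_j$, so some grid attains this value.

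Finally, any two grid cells are separated by a grid hyperplane, and such a hyperplane cuts no grid cell. So a tree with at most $n$ leaves isolates the occupied cells. Another $2m$ cuts in each leaf carve out the selected box. The resulting tree has at most $(2m+1)n\le K$ leaves.
\end{proof}

\section{Conclusions}

The worst-case loss from using convex partitions is governed by the smallest of three quantities: the dimension, the number of signals, and the logarithm of the prior's density ratio. Our two bounds agree on the exponent of $\log\Lambda$, but they differ by a factor of order $(\log\log\Lambda)^7$, which we have not been able to remove. In the lower bound, the extra factors come from the $O(\log L)$ rounds of perturbation and from Lemma~\ref{lem:linear}. For rectangular policies, the exact base of the exponential remains open.

\appendix

\section{Omitted Proofs in Section~\ref{sec:main}}

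\subsection{Proof of Lemma~\ref{lem:pool}}\label{app:pool}

Let $\Phi$ be the set of families $(\phi_j)$ in $L^\infty(H)$ with $\phi_j\ge0$ and $\sum_j\phi_j\le1$. It is convex and weak-$*$ compact. For $b=(b_j)\in(\R^m)^I$, put $\ell_j(x)=w_j+b_j\cdot(x-\mu_j)$ and
\[
\mathcal L(\phi,b)=\sum_j\int(\ell_j-N)\phi_j\dd H.
\]
This function is affine and continuous in each argument. Its infimum over $b$ is the objective of the lemma if $(\phi_jH)$ is an allocation, and is $-\infty$ otherwise. Its maximum over $\Phi$ is $\int(\psi-N)_+\dd H$. By the minimax theorem \citep{Sio58}, the optimal value equals $\inf_b\int(\psi-N)_+\dd H$.

This infimum is attained. Let $\tau_j\le H$ be nonzero with barycenter $\mu_j$. Up to an additive constant independent of $b$, the integral is at least
\[
\int\big(b_j\cdot(x-\mu_j)\big)_+\dd\tau_j=\frac12\int|b_j\cdot(x-\mu_j)|\dd\tau_j.
\]
The right side is a norm of $b_j$, because $\tau_j$ has a density. So the integral is a continuous and coercive function of $b$.

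For a minimizing $b$ and an optimal allocation, we have $\sum_j\int(\ell_j-N)\dd\rho_j=\int(\psi-N)_+\dd H$. Since $\ell_j-N\le(\psi-N)_+$ and $\sum_j\rho_j\le H$, this equality forces the remaining assertions. \qed

\subsection{A Change of Measure}

\begin{lemma}\label{lem:transfer}
Let $\nu\le e^D\lambda$ be probability measures with $D\ge1$, and let $N\ge0$ be $\nu$-integrable. Put $Z=\E_\lambda e^{-N}$ and $\lambda_N=e^{-N}\lambda/Z$.
\begin{itemize}
\item[(a)] $\E_{\lambda_N}N\le\log(1/Z)\le D+\E_\nu N$.
\item[(b)] If $h\ge0$ and $\|h\|_{L^q(\lambda_N)}\le q\beta$ for all integers $q\ge2$, then $\E_\nu h\le C\beta(D+\E_\nu N)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality in (a) says that the relative entropy of $\lambda_N$ with respect to $\lambda$ is nonnegative. The second follows from $Z\ge e^{-D}\E_\nu e^{-N}$ and Jensen's inequality.

For (b), we may assume $\beta>0$. Put $\tilde h=h/(2e\beta)$. Expanding the exponential and using $q!\ge(q/e)^q$ gives $\E_{\lambda_N}e^{\tilde h}\le2$. Since $Z\le1$, Jensen's inequality yields
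\[
\exp\big(\E_\nu\tilde h-\E_\nu N\big)\le\E_\nu e^{\tilde h-N}\le e^DZ\,\E_{\lambda_N}e^{\tilde h}\le2e^D.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

Put $t=C_1D$ and $r=\lceil D\rceil$, so that $k\ge4r$. Suppose that $\int|z_j|\dd H\le kv/t$ for all $j$. Let $\nu_l=\rho_l/|\rho_l|\le e^D\lambda$ and $a_{jl}=\E_{\nu_l}|z_j|/u_l$. Since $u_l|\rho_l|=v$, we have $\sum_la_{jl}\le k/t$ for every $j$.

In a uniformly random set of $4r$ targets, the expected sum of $a_{jl}$ over pairs $j\ne l$ is at most $16r^2/t$. Fix a set for which the sum is at most this value. At least $2r$ of its members $l$ satisfy $\sum_{j\ne l}a_{jl}\le8r/t$, where $j$ ranges over the set. Take $r+1$ of them and label them so that $u_1\ge\dots\ge u_{r+1}$. Define
\[
g_j=\frac{t\,z_j}{8u_j},\qquad N_l=\sum_{j<l}|g_j|,\qquad Z_l=\E_\lambda e^{-N_l}.
\]
Because $u_l\le u_j$ for $j<l$, for every $l\le r+1$ we have
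\[
\E_{\nu_l}N_l\le\frac t8\sum_{j<l}a_{jl}\le r,\qquad \E_{\nu_l}g_l=\frac t8.
\]

Now $Z_1=1$, and $Z_{r+1}\ge e^{-2r}$ by Lemma~\ref{lem:transfer}(a). So $Z_{l+1}/Z_l\ge e^{-2}$ for some $l\le r$. Let $\bar g$ and $\sigma$ be the mean and standard deviation of $g_l$ under the log-concave measure $\lambda_{N_l}$. If $\sigma>0$, then (F2) gives
\[
e^{-2}\le Z_{l+1}/Z_l=\E_{\lambda_{N_l}}e^{-|g_l|}\le2/\sigma.
\]
In either case $\sigma\le2e^2$.

By (F1), Lemma~\ref{lem:transfer}(b) applies to $h=|g_l-\bar g|$ with $N=N_l$ and $\beta=4e^2$. Both $\E_{\nu_l}N_l$ and $\E_{\nu_{r+1}}N_l$ are at most $r$. Hence the means of $g_l$ under $\nu_l$ and $\nu_{r+1}$ are each within $CD$ of $\bar g$. The first mean is $t/8$. The second is at most $\E_{\nu_{r+1}}N_{r+1}\le r$. Thus $t\le CD$ with $C$ independent of $C_1$, which is a contradiction once $C_1$ is large enough. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

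The function $N=\E_\xi|a_\xi|$ is convex and satisfies $\E_\nu N\le1$. So $\lambda_N$ is log-concave, and $\E_{\lambda_N}N\le D+1$ by Lemma~\ref{lem:transfer}(a). Let $\mathcal G$ be the set of $\xi$ with $\E_{\lambda_N}|a_\xi|\le k(D+1)$. By Markov's inequality, $\Pr[\xi\notin\mathcal G]\le1/k$. Therefore
\[
\E_\nu\big\|\E_\xi[\xi\,a_\xi\one_{\xi\notin\mathcal G}]\big\|_2\le\sqrt k\,\Pr[\xi\notin\mathcal G]\le1.
\]

Put $M=(\E_\xi[a_\xi^2\one_{\xi\in\mathcal G}])^{1/2}$. Minkowski's inequality and (F1) give $\|M\|_{L^q(\lambda_N)}\le2qk(D+1)$ for $q\ge2$. By Lemma~\ref{lem:transfer}(b), $\E_\nu M\le CkD^2$.

For a unit vector $\theta\in\R^k$, the variable $W=\theta\cdot\xi$ satisfies $\E W^4\le3$ and, by Hoeffding's inequality, $\Pr[|W|>\tau]\le2e^{-\tau^2/2}$. Hence $(\E[W^2\one_{|W|>\tau}])^{1/2}\le2e^{-\tau^2/8}$. Split the expectation according to whether $|W|\le\tau$, and apply Cauchy--Schwarz to the second part. At every state this gives
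\[
\theta\cdot\E_\xi[\xi\,a_\xi\one_{\xi\in\mathcal G}]\ \le\ \tau N+2e^{-\tau^2/8}M.
\]
Take the supremum over $\theta$, integrate with respect to $\nu$, and choose $\tau^2=8\log(2kD^2)$. The result is at most $\tau+C$, which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{ABSY23}
I.~Arieli, Y.~Babichenko, R.~Smorodinsky, and T.~Yamashita. Optimal persuasion via bi-pooling. \emph{Theoretical Economics}, 18, 2023.

\bibitem[Bacchiocchi et~al.(2026)]{BCC26}
F.~Bacchiocchi, T.~Cesari, and R.~Colomboni. No extra signals needed: The uniform price of explainable information design. arXiv:2607.20364, 2026.

\bibitem[Bourne et~al.(2026)]{BGMN26}
D.~P. Bourne, T.~Gallou\"et, Q.~M\'erigot, and A.~Natale. Semi-discrete convex order and Laguerre tessellation fitting. arXiv:2606.29913, 2026.

\bibitem[Chen et~al.(2025)]{CLTT25}
Y.~Chen, T.~Lin, W.~Tang, and J.~Tucker-Foltz. Explainable information design. arXiv:2508.14196, 2025. Abstract in \emph{ACM EC}, 2026.

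\bibitem[Dworczak and Kolotilin(2024)]{DK24}
P.~Dworczak and A.~Kolotilin. The persuasion duality. \emph{Theoretical Economics}, 19, 2024.

\bibitem[Dworczak and Martini(2019)]{DM19}
P.~Dworczak and G.~Martini. The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127, 2019.

\bibitem[Elton(1983)]{Elt83}
J.~Elton. Sign-embeddings of $\ell_1^n$. \emph{Transactions of the American Mathematical Society}, 279, 1983.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101, 2011.

\bibitem[Kleiner et~al.(2024)]{KMSW24}
A.~Kleiner, B.~Moldovanu, P.~Strack, and M.~Whitmeyer. The extreme points of fusions. arXiv:2409.10779, 2024.

\bibitem[Lov\'asz and Vempala(2007)]{LV07}
L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms}, 30, 2007.

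\bibitem[Pisier(1980)]{Pis80}
G.~Pisier. Un th\'eor\`eme sur les op\'erateurs lin\'eaires entre espaces de Banach qui se factorisent par un espace de Hilbert. \emph{Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, 13, 1980.

\bibitem[Sauer(1972)]{Sau72}
N.~Sauer. On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A}, 13, 1972.

\bibitem[Shelah(1972)]{She72}
S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific Journal of Mathematics}, 41, 1972.

\bibitem[Sion(1958)]{Sio58}
M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8, 1958.

\bibitem[Whitmeyer(2026)]{Whi26}
M.~Whitmeyer. Bins. arXiv:2609.27888, 2026.

\end{thebibliography}

\end{document}
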